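\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fqs}{\mathbb F_{q^2}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Subcovers of the GK-curve and the Hermitian curve]{Subcovers of the GK-curve that are covered by the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf Keywords}: Maximal curves, GK-curve, Hermitian curve, plane curves}
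\thanks{{\bf Mathematics Subject Classification}: 11G20, 14H30, 14H50}

\begin{abstract}
Let $q=n^3$. Giulietti, Quoos and Zini studied the quotients of the $\fqs$-maximal GK-curve by the subgroups of an abelian group of order $(n+1)(n^3+1)$, and showed that some of them are not Galois covered by the Hermitian curve $\cH_q$. For every prime power $n$ we determine exactly which of these quotients are Galois covered by $\cH_q$. For $n\geq 7$ we prove that all the others are not covered, in any way, by any non-singular plane curve. This includes curves of genus as small as $3(n-1)$. A similar result is proved for a large class of subgroups of the full automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

A curve of genus $g$ over the finite field $\fqs$ is $\fqs$-maximal when it has $q^2+1+2gq$ rational points, the largest number allowed by the Hasse--Weil bound. The basic example is the Hermitian curve $\cH_q$, a non-singular plane curve of degree $q+1$. Maximality passes to subcovers, by a result of Serre (see \cite{La}), so it is natural to ask whether a given maximal curve is covered by $\cH_q$. The first negative answer was the GK-curve $\cX$ of Giulietti and Korchm\'aros \cite{GK}, for $q=n^3$ and $n>2$. It is a cyclic cover of $\cH_n$, whose Galois group $\Lambda$ has order $n^2-n+1$.

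The same question arises for the quotients $\cX/H$. If $H$ contains $\Lambda$, then $\cX/H$ is covered by $\cH_n$, hence by $\cH_q$. Giulietti, Quoos and Zini \cite{GQZ} considered the subgroups $H$ of an abelian group $G\geq\Lambda$ of order $(n+1)(n^3+1)$. They excluded Galois coverings by $\cH_q$ for three families of subgroups of order $O(\sqrt n)$, and arbitrary coverings in some numerical examples. Arbitrary coverings were excluded in \cite{TTT} for $H\leq\Lambda$ with $|H|(|H|+1)<n$; see also \cite{FG,GMZ}. The strongest result we know is due to Ma and Wang \cite[Sect.~1.4]{MW2}: for $n\geq5$, the curve $\cX/H$ is not covered by $\cH_q$ if $\Lambda\not\leq H$ and $|H\Lambda/\Lambda|\leq n/3$. They also prove that a separable covering of degree at most $q/3$ from $\cH_q$ to a maximal curve of genus at least $2$ is Galois. For $H\leq G$, however, $|H\Lambda/\Lambda|$ can be as large as $(n+1)^2$, and the Hurwitz formula leaves room for coverings whose degree has order $q^{5/3}$.

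In this paper all subgroups $H$ of $G$ are treated. We show that for $n\geq7$ the curve $\cX/H$ is covered by a non-singular plane curve, of any degree and by any morphism, if and only if $\Lambda\leq H$; see Theorem \ref{main}. The same holds for every $H\leq\aut(\cX)$ such that $\cX/H\Lambda$ has genus at least $2$; see Theorem \ref{general}. The Galois question of \cite{GQZ} is answered for every $n$ and every $H\leq G$ in Theorem \ref{classification}. The condition $\Lambda\leq H$ turns out to be necessary precisely when $n\geq5$, and we list the exceptions for $n=2,3,4$. For $H\leq G$, the existence of an arbitrary covering by $\cH_q$ is left open only for quotients of genus $12$ and $13$ with $n=5$.

The starting point is the known fact that a function of small degree on a plane curve extends to the plane with small degree; see \cite{GR,Laz} and Section \ref{plane}. Extending functions to the plane and then using L\"uroth's theorem or multiplicities of factors is also the strategy of Ma and Wang in \cite{MW1}, for coverings by $\cH_q$ of degree less than $q$. In our situation the equation of the subcover has too large a degree to extend to the plane. We replace it by congruences for the multiplicities in a pencil of plane curves; see Section \ref{kummer}.

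\section{The Galois subcovers $\cX/H$}\label{setup}

Throughout, $n$ is a power of a prime $p$, $q=n^3$, $m=n^2-n+1$, and $\KK$ is the algebraic closure of $\fqs$. Curves are projective, irreducible and non-singular, and a covering is a non-constant morphism over $\KK$. We use the model of \cite[Sect.~2]{GQZ}, in which the function field of $\cX$ is $\KK(x,y,z)$ with
$$x^{n+1}=u,\quad y^{n+1}=u-1,\quad z^{m}=xy\,f(u),\qquad f(u)=\prod_{a\in\FF_n\setminus\{0,1\}}(u-a).$$
The abelian group
$$G=\{g_{a,b,\lambda}:(x,y,z)\mapsto(ax,by,\lambda z)\mid a^{n+1}=b^{n+1}=1,\ \lambda^m=ab\}$$
has order $(n+1)^2m$ and fixed field $\KK(u)$. Its subgroup $\Lambda=\{g_{1,1,\lambda}\}$ is normal in $\aut(\cX)$ and fixes $n^3+1$ points, and $\cX/\Lambda=\cH_n$. All automorphisms of $\cX$ are defined over $\fqs$; see \cite{GK,FG}.

Let $n>2$. A character $\psi$ of $G$ is afforded by a monomial $s=x^iy^jz^l$, and it is determined by the classes $v_a(s^{q+1})/(q+1)\in\mathbb Q/\mathbb Z$, where $a$ runs over the $u$-line. Since $z^{q+1}=u(u-1)f(u)^{n+1}$, the class is $0$ outside $\PP^1(\FF_n)$ and is $\beta=l/m$ at the zeros of $f$. The classes $\alpha_0,\alpha_1,\alpha_\infty$ at $0,1,\infty$ satisfy
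\begin{equation}\label{chars}
(n+1)\alpha_0=(n+1)\alpha_1=(n+1)\alpha_\infty=\beta,\qquad \alpha_0+\alpha_1+\alpha_\infty+(n-2)\beta=0.
\end{equation}
The character $\psi$ is trivial on $\Lambda$ if and only if $\beta=0$. System \eqref{chars} has at most $|G|$ solutions with $m\beta=0$, so all of them occur. Hence the six M\"obius transformations permuting $0,1,\infty$ lift to automorphisms of $\cX$ normalizing $G$. The words \emph{up to symmetry} refer to these automorphisms.

The \emph{exponent} of a Kummer covering $s^e=F$ at a point of the base curve is the valuation of $F$ at that point, modulo $e$. For a covering $\cY\to\cB$ of degree $e$ we put
$$\chi(\cY/\cB)=\frac{2g(\cY)-2}{e}.$$

\begin{lemma}\label{minimal}
Let $n>2$ and $H\leq G$ with $\Lambda\not\leq H$. Then there are a prime $\ell\mid m$ and a character $\psi$ of $G/H$ such that the subcover $\cY_\ell=\cX/\ker\psi$ of $\cX/H$ is as follows.
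\begin{itemize}
\item[(i)] If $\ell\neq3$, then $\ell\geq7$ and $\cY_\ell$ is the Kummer covering of degree $\ell$ of the $u$-line with exponent $1$ at the zeros of $f$ and exponent $c$ at $0,1,\infty$, where $c(n+1)\equiv1\pmod\ell$.
\item[(ii)] If $\ell=3$, then $3\mid n+1$ and $\cY_3$ covers the elliptic curve $\cE:v^3=u(u-1)$, with $\chi(\cY_3/\cE)\geq2n-2$. For $n=5$ the order of $\psi$ is $9$, the covering $\cY_3\to\cE$ has degree $3$ and $12$ branch points, and $g(\cY_3)=13$.
\end{itemize}
\end{lemma}

\begin{proof}
Some character $\psi$ of $G/H$, of order a power of a prime $\ell$, is non-trivial on $\Lambda$. The integer $m=(n+1)(n-2)+3$ is not divisible by $2$, $5$ or $9$. If $\ell\ne3$, then $\ell\nmid n+1$. Replacing $\psi$ by a power we get $\beta=1/\ell$, and (i) follows from \eqref{chars}.

If $\ell=3$, then $3\mid n+1$ and $\beta$ has order $3$. Each $\alpha_i$ has order $3^{\tau+1}$, where $3^\tau$ is the $3$-part of $n+1$, and $\psi^{n+1}$ defines $\cE$. So $\cY_3\to\cE$ has ramification index at least $3$ over each of the $3n-3$ points of $\cE$ above $\PP^1(\FF_n)$. The Hurwitz formula gives (ii).
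\end{proof}

\section{Functions of small degree on a plane curve}\label{plane}

Let $\cC$ be a non-singular plane curve of degree $M$. A covering $\cC\to\cY$ is a power of the Frobenius morphism followed by a separable covering, and a Frobenius twist of $\cC$ is again a non-singular plane curve of degree $M$. Thus \emph{we always assume that coverings by $\cC$ are separable}. If a composition $\cC\to\cY\to\cB$ has degree $d$, then by the Hurwitz formula
\begin{equation}\label{hurwitz}
\frac{M^2}{d}>\frac{M(M-3)}{d}\geq\chi(\cY/\cB).
\end{equation}

For a ternary form $F$ not vanishing on $\cC$, let $v_P(F)$ be its order at $P\in\cC$; thus $\sum_Pv_P(F)=M\deg F$. Let $I_P$ denote the intersection multiplicity in the plane. If $F$ and $F'$ are coprime, then $\cO_{\PP^2,P}/(F,F')$ surjects onto $\cO_{\cC,P}/(F,F')$. Together with B\'ezout's theorem this gives
\begin{equation}\label{bezout}
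\min\{v_P(F),v_P(F')\}\leq I_P(F,F'),\qquad \sum_{P\in\cC}I_P(F,F')\leq\deg F\deg F'.
\end{equation}

The next lemma is known, see \cite{GR,Laz}. We recall Lazarsfeld's vector bundle argument, in a form that is valid in every characteristic.

\begin{lemma}\label{extend}
Let $\varphi\in\KK(\cC)$ be non-constant of degree $D<M^2/4$. Then $\varphi$ is the restriction of $A/B$, where $A,B$ are coprime forms of degree $k<M/2$ and $k(M-k)\leq D$.
\end{lemma}

\begin{proof}
The kernel $\cF$ of the surjection $\cO_{\PP^2}^{\oplus2}\to\varphi^*\cO_{\PP^1}(1)$ is locally free of rank $2$, with $c_1=-M$ and $c_2=D$. By Riemann--Roch, the sheaf $\End\cF$ has Euler characteristic $4+M^2-4D>4$. By Serre duality $h^2(\End\cF)\leq h^0(\End\cF)$, so $\cF$ has a non-scalar endomorphism. After subtracting an eigenvalue, it has rank $1$. Its kernel and the double dual of its image are line bundles inside $\cF$ whose degrees add up to $-M$. Hence the least $k$ with $H^0(\cF(k))\neq0$ is at most $M/2$. A non-zero section of $\cF(k)$ gives forms $A,B$ of degree $k$ with $\varphi=A/B$ on $\cC$, and they are coprime because $k$ is minimal. By \eqref{bezout}, $D=kM-\sum_P\min\{v_P(A),v_P(B)\}\geq k(M-k)$. In particular $k\ne M/2$.
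\end{proof}

We deduce a lower bound for the degree of a covering. Lemma \ref{extend} is used for a similar purpose, for maps between two plane curves, in \cite[Sect.~1]{S}.

\begin{lemma}\label{two}
Let $\cB$ be a curve of genus $g\geq1$ and gonality $\delta_1$. Let $f_1\in\KK(\cB)$ have degree $\delta_1$, and let $f_2\in\KK(\cB)\setminus\KK(f_1)$ have degree $\delta_2$. Then the degree $d$ of any covering $\cC\to\cB$ satisfies
$$\frac{M^2}{d}\leq\frac{\delta_2(\delta_1+1)^2}{\delta_1}.$$
Moreover, $f_2$ can be chosen with $\delta_2\leq g+1$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails. Since $\delta_1\le\delta_2$, Lemma \ref{extend} shows that $f_i$ is the restriction to $\cC$ of a quotient $\tilde f_i=A_i/B_i$ of coprime forms of degree $k_i$, where $k_i(M-k_i)\leq d\delta_i$ and $k_i<M/(\delta_1+1)$.

Assume that $\tilde f_1,\tilde f_2$ are algebraically dependent. Then $\KK(\tilde f_1,\tilde f_2)$ is rational by L\"uroth's theorem. The valuation of $\KK(\PP^2)$ defined by $\cC$ is trivial on $\KK(\tilde f_1)$, hence on $\KK(\tilde f_1,\tilde f_2)$. So the latter field is isomorphic to $\KK(f_1,f_2)$. This contradicts the minimality of $\delta_1$.

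Therefore $(\tilde f_1,\tilde f_2):\PP^2\dashrightarrow\PP^1\times\PP^1$ is dominant, and it contracts finitely many curves. For a general $Q\in\cB$ the two forms $A_i-f_i(Q)B_i$ are then coprime, and both vanish on the fibre of $\cC$ over $Q$. Thus $d\leq k_1k_2$. Now $k_1(M-k_1)\leq\delta_1k_1k_2$ gives $M\leq k_1+\delta_1k_2<M$, a contradiction.

For the last claim, take $g+1$ points $Q_i$ in distinct fibres of $f_1$, and a non-constant $f_2$ with pole divisor at most $\sum Q_i$. This divisor contains no fibre of $f_1$, so $f_2\notin\KK(f_1)$.
\end{proof}

By \eqref{hurwitz} and Lemma \ref{two}, a curve $\cY$ is not covered by a non-singular plane curve if there is a covering $\cY\to\cB$ with
\begin{equation}\label{crit}
g(\cB)=1\ \text{ and }\ \chi(\cY/\cB)\geq9,\qquad\text{or}\qquad g(\cB)=2\ \text{ and }\ \chi(\cY/\cB)\geq27/2.
\end{equation}

\section{Kummer curves covered by a plane curve}\label{kummer}

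Let $\ell\neq p$ be a prime and $\cY\to\PP^1$ a Kummer covering of degree $\ell$. Suppose that its branch locus is the disjoint union of a set $S$ of $h\geq2$ points with exponent $1$ and a set $T$ of $t\geq3$ points with exponents $c_a$, $a\in T$. We assume that
$$\chi=\chi(\cY/\PP^1)=(h+t)(1-1/\ell)-2\geq4$$
and that $\cY$ is covered by $\cC$. By \eqref{hurwitz}, Lemma \ref{extend} applies to the composition $\varphi:\cC\to\PP^1$. Write $\varphi=A/B$ as in that lemma, and put $\kappa=M/k>2$. Then
\begin{equation}\label{kappa}
\frac{\kappa^2}{\kappa-1}>\chi,\qquad\text{and in particular}\qquad\kappa>\chi-2.
\end{equation}
Note that $\kappa^2/(\kappa-1)$ is increasing for $\kappa>2$.

Let $F_a=A-aB$ for $a\in\KK$, let $F_\infty=B$, and put $\Phi=\prod_{a\in S}F_a$. For $P\in\cC$ let $b_P=\min\{v_P(A),v_P(B)\}$. Then $v_P(F_a)\geq b_P$, with equality unless $a=\varphi(P)$. The letter $\Gamma$ will run over the distinct irreducible factors of $\prod_{a\in T}F_a$, and $\mu_\Gamma$ is the multiplicity of $\Gamma$ in this product.

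We consider forms $\Psi$, not vanishing on $\cC$, and integers $j_\Gamma<\ell$, possibly negative, such that for all $P\in\cC$
\begin{equation}\label{root}
\ell\,v_P(\Psi)=v_P(\Phi)+\sum_\Gamma j_\Gamma v_P(\Gamma),\qquad j_\Gamma\equiv c_a\mu_\Gamma\!\!\pmod\ell\ \text{ if }\Gamma\mid F_a.
\end{equation}
Such data exist. Indeed, take $0\leq j_\Gamma<\ell$. Since $\varphi$ factors through $\cY$, the restriction of $\Phi\prod\Gamma^{j_\Gamma}$ to $\cC$ is the $\ell$-th power of a rational section of some $\cO_\cC(i)$. This section is regular, so it is given by a form.

We fix a solution of \eqref{root} with $\deg\Psi$ minimal. Then \emph{no $\Gamma$ divides $\Psi$}, as otherwise we could replace $\Psi$ by $\Psi/\Gamma$ and $j_\Gamma$ by $j_\Gamma-1$. Put
$$J=\max_\Gamma|j_\Gamma|,\qquad r=\sum_\Gamma\deg\Gamma\leq tk,\qquad F^+=\prod_{j_\Gamma>0}\Gamma^{j_\Gamma},\qquad F^-=\prod_{j_\Gamma<0}\Gamma^{-j_\Gamma},$$
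and define rational numbers $\pi,\nu$ by $\deg F^+=\pi k$ and $\deg F^-=\nu k$.

\begin{proposition}\label{key}
With this notation, the following hold.
\begin{itemize}
\item[(i)] $r>(t-2)k$.
\item[(ii)] If $\kappa>t+1$, then $J(M-r)\leq hk$; in particular $J\leq h/(\kappa-t)$.
\item[(iii)] Suppose that $\nu>0$ and that $\mu_\Gamma\geq\mu\geq1$ whenever $j_\Gamma\geq0$. Then
$$\kappa\leq\pi+\min\left\{1+\frac h\nu,\ \frac h2\Big(1+\frac1{\mu\nu}\Big)\right\}.$$
\end{itemize}
\end{proposition}

\begin{proof}
(i) This is the Wronskian argument of Mason and Stothers. As $\varphi$ is separable, $A\,\partial B-B\,\partial A\neq0$ for some partial derivative $\partial$. This form has degree $2k-1$ and is divisible by $\prod\Gamma^{\mu_\Gamma-1}$, which has degree $tk-r$.

(ii) Assume $J>0$ and choose $\Gamma_0$ with $|j_{\Gamma_0}|=J$. We use the following remark. If the forms $R_i$ are prime to $\Gamma_0$, and $w_i\geq J$, then
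\begin{equation}\label{trunc}
Jv_P(\Gamma_0)\leq\sum_iw_iv_P(R_i)\ \text{ for all }P\quad\Longrightarrow\quad JM\leq\sum_iw_i\deg R_i.
\end{equation}
In fact, since $w_i\geq J$, the hypothesis remains true when each $v_P(R_i)$ is replaced by $\min\{v_P(R_i),v_P(\Gamma_0)\}$. Summing over $P$ and using \eqref{bezout} gives \eqref{trunc}.

Suppose $j_{\Gamma_0}=J$, so that $J<\ell$. By \eqref{root},
$$Jv_P(\Gamma_0)\leq\ell v_P(\Psi)+J\sum_{j_\Gamma<0}v_P(\Gamma),\qquad \ell\deg\Psi\leq hk+J\sum_{j_\Gamma>0}\deg\Gamma.$$
Hence \eqref{trunc} gives $JM\leq hk+Jr$.

Suppose $j_{\Gamma_0}=-J$. If $\varphi(P)\in S$, then $v_P(\Gamma_0)\leq b_P$. If $\varphi(P)\notin S$, then $v_P(\Phi)=hb_P$, and we use $v_P(\Psi)\geq0$ in \eqref{root}. In both cases
$$Jv_P(\Gamma_0)\leq\max\{h,J\}\,b_P+J\sum_{j_\Gamma>0}v_P(\Gamma).$$
Here $b_P\leq v_P(F_a)$ for any fixed $a\notin T$. So \eqref{trunc} gives $J(M-r)\leq\max\{h,J\}k$. Since $M-r>k$, the maximum is $h$.

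(iii) For $P\in\cC$ let $\tau_P(\Gamma)=\dim\cO_{\PP^2,P}/(\Gamma,A,B)$. This equals $I_P(\Gamma,F_a)$ for every $a$ with $\Gamma\nmid F_a$, so $\tau_P(\Gamma)\geq\min\{v_P(\Gamma),b_P\}$. Put $\tau_P=\sum_{j_\Gamma<0}|j_\Gamma|\tau_P(\Gamma)$ and $\iota_P=I_P(A,B)$. We claim that
\begin{equation}\label{local}
v_P(F^-)\leq I_P(F^-,F^+)+\min\Big\{\tau_P+h\iota_P,\ \frac h2\Big(\tau_P+\frac{\iota_P}\mu\Big)\Big\}.
\end{equation}
If $v_P(\Gamma)\leq b_P$ for all $\Gamma\mid F^-$, then $v_P(F^-)\leq\tau_P$, and the claim holds because $h\geq2$.

Otherwise $v_P(\Gamma_1)>b_P$ for some $\Gamma_1\mid F^-$. Then $a=\varphi(P)$ lies in $T$, $\Gamma_1\mid F_a$, and $\tau_P(\Gamma_1)\geq b_P$. By \eqref{root} we have $v_P(F^-)\leq hb_P+v_P(F^+)$, whence
$$v_P(F^-)\leq hb_P+\min\{v_P(F^-),v_P(F^+)\}\leq hb_P+I_P(F^-,F^+).$$
As $b_P\leq\iota_P$, it remains to show that $2b_P\leq\tau_P+\iota_P/\mu$. Take distinct $a',a''\in T\setminus\{a\}$, and an irreducible factor $\Gamma_2$ of $F_{a'}F_{a''}$ with $v_P(\Gamma_2)$ maximal; say $\Gamma_2\mid F_{a'}$. Applying \eqref{bezout} to $\Gamma_2$ and each factor of $F_{a''}$ we get
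$$\tau_P(\Gamma_2)=I_P(\Gamma_2,F_{a''})\geq v_P(F_{a''})=b_P.$$
If $j_{\Gamma_2}<0$, then $\tau_P\geq\tau_P(\Gamma_1)+\tau_P(\Gamma_2)\geq2b_P$. If $j_{\Gamma_2}\geq0$, then $\iota_P=I_P(F_{a'},F_{a''})\geq\mu b_P$, while $\tau_P\geq b_P$. This proves \eqref{local}.

Finally, $\sum_Pv_P(F^-)=\nu\kappa k^2$, and the sums of $I_P(F^-,F^+)$, $\tau_P$ and $\iota_P$ are at most $\nu\pi k^2$, $\nu k^2$ and $k^2$. Summing \eqref{local} and dividing by $\nu k^2$ gives (iii).
\end{proof}

\section{Subcovers of $\cX$ not covered by a plane curve}

\begin{theorem}\label{main}
Let $n\geq7$, and let $H$ be a subgroup of $G$ with $\Lambda\not\leq H$. Then $\cX/H$ is not covered by any non-singular plane curve.
\end{theorem}

\begin{proof}
It is enough to treat the curves $\cY_\ell$ of Lemma \ref{minimal}. For $\ell=3$ we have $\chi(\cY_3/\cE)\geq12$, and \eqref{crit} applies.

Let $\ell\geq7$, and suppose that $\cC$ covers $\cY_\ell$. We are in the situation of Section \ref{kummer}, with $h=n-2$, $T=\{0,1,\infty\}$ and $\chi=(n+1)(1-1/\ell)-2$. Inequalities \eqref{kappa} and Proposition \ref{key}(ii) give the following bounds.
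$$\begin{array}{|c|c|c|c|c|c|c|}\hline
n&7&8&9&11&13&\geq16\\ \hline
\ell&43&19&73&37&157&\geq7\\ \hline
\kappa>&9/2&5&5&7&9&(6n-22)/7\\ \hline
J\leq&3&2&3&2&1&1\\ \hline
\end{array}$$

By \eqref{root}, $\mu_\Gamma\equiv(n+1)j_\Gamma\pmod\ell$. Since $(n+1)^2-3(n+1)+3=m$, the prime $\ell$ divides $\mu_\Gamma^2-3\mu_\Gamma j_\Gamma+3j_\Gamma^2$. By Proposition \ref{key}(i) we have $r>k$, so $\mu_\Gamma\leq2$ for some $\Gamma$. For $j_\Gamma=-3,\ldots,3$ the values of the quadratic form are
$$37,19,7,1,1,7,19\quad(\mu_\Gamma=1),\qquad 49,28,13,4,1,4,13\quad(\mu_\Gamma=2).$$
Comparing with the bounds on $J$, we are left with three cases:
\begin{itemize}
\item $n=8$, $\ell=19$, and $J\leq2$;
\item $n\geq16$, $\ell=7$, $n+1\equiv-1\pmod7$, and $J=1$;
\item $n\geq16$, $\ell=13$, $n+1\equiv-2\pmod{13}$, and $J=1$.
\end{itemize}
If $j_\Gamma\geq0$, then the residue of $\mu_\Gamma$ modulo $\ell$ lies in $\{0,9,18\}$, $\{0,6\}$, $\{0,11\}$ respectively; so $\mu_\Gamma\geq6$. It follows that $\pi\leq3J/6\leq1$. Let $r^-$ be the sum of the degrees of the $\Gamma$ with $j_\Gamma<0$. Then $k<r\leq r^-+(3k-r^-)/6$, so $\nu\geq r^-/k>3/5$. Proposition \ref{key}(iii) with $\mu=6$ yields
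$$\kappa<1+\frac{23}{36}(n-2).$$
The right-hand side is $29/6<5$ for $n=8$, and it is less than $(6n-22)/7$ for $n\geq16$. This contradicts the lower bounds for $\kappa$.
\end{proof}

We now allow subgroups that are not contained in $G$, including wild ones.

\begin{theorem}\label{general}
Let $n\geq7$ and $H\leq\aut(\cX)$ with $\Lambda\not\leq H$. Let $\bar H=H\Lambda/\Lambda$, and let $g$ be the genus of $\cB=\cH_n/\bar H$. Suppose that $g\geq2$, or that $g=1$ and $|\bar H|\leq(n^3+1)/14$. Then $\cX/H$ is not covered by any non-singular plane curve.
\end{theorem}

\begin{proof}
The degree of $\cX/H\to\cB$ is a divisor of $m$ different from $1$, so it is at least $3$. This covering is totally ramified at the images of the fixed points of $\Lambda$. Their number $b$ is at least $(n^3+1)/|\bar H|$, and
$$\chi=\chi\big((\cX/H)/\cB\big)\geq2g-2+2b/3.$$
If $g=1$, then $\chi\geq28/3$ and \eqref{crit} applies. If $g\geq2$, then $|\bar H|(2g-2)\leq(n+1)(n-2)$ by the Hurwitz formula, so
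$$b\geq(2g-2)\frac m{n-2},\qquad\text{where}\quad\frac m{n-2}\geq\max\Big\{n+1,\frac{43}5\Big\}.$$
For $g=2$ we get $b\geq18$ and $\chi\geq14$, and \eqref{crit} applies again.

Let $g\geq3$. The gonality $\delta_1$ of $\cB$ is at most $(g+3)/2$, see \cite{KL}; hence $(\delta_1+1)^2/\delta_1\leq(g+8)/2$. By \eqref{hurwitz} and Lemma \ref{two}, it suffices to choose $f_2$ so that $\chi\geq\delta_2(g+8)/2$. For $g\leq6$ we take $\delta_2\leq g+1$, and indeed $\chi>13(g-1)\geq(g+1)(g+8)/2$. For $g\geq7$ we use that $\cB$ is $\FF_{n^2}$-maximal, so that $n$ and $n+1$ are non-gaps at a rational point \cite[Sect.~1]{FGT}. Two functions of coprime degrees cannot both lie in $\KK(f_1)$. So we may take $\delta_2\leq n+1$, and $\chi>\frac43(g-1)(n+1)\geq(n+1)(g+8)/2$.
\end{proof}

\begin{remark}
Counting rational points gives $n^2+1+2gn\geq(n^3+1)/|\bar H|$. Hence the hypothesis $|\bar H|\leq n/3$ of \cite{MW2} implies $g\geq n$.
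\end{remark}

\section{The cases $n\leq5$}

We call a subgroup $H$ of $G$ \emph{exceptional} if one of the following holds:
\begin{itemize}
\item $n=2$;
\item $n=3$, and $H$ contains an element $g_{a,b,\lambda}$ of order $4$ with $1,a,b$ pairwise distinct;
\item $n=4$, and $H$ contains the Sylow $5$-subgroup of $G$.
\end{itemize}

\begin{proposition}\label{covered}
Let $n$ be any prime power and $H\leq G$. If $\Lambda\leq H$ or $H$ is exceptional, then $\cX/H$ is Galois covered by $\cH_q$ over $\fqs$.
\end{proposition}

\begin{proof}
The curve $\cH_q$ has the $\fqs$-models $\eta^{q+1}=\xi^{q+1}\pm1$, which are Galois over the $\xi^{q+1}$-line, and $\eta^{q+1}=\xi^q+\xi$, which is Galois over the $\xi^{q-1}$-line. In each case we embed the function field of $\cX/H$ in $\fqs(\xi,\eta)$ so that the image of $\fqs(u)$ contains $\xi^{q+1}$, or $\xi^{q-1}$ for the last model.

If $\Lambda\leq H$, take $\eta^{q+1}=\xi^{q+1}-1$, $x=\xi^m$ and $y=\eta^m$. If $n=2$, put in addition $z=\xi\eta$; this case goes back to \cite{GK}.

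Let $n=3$. Up to symmetry, $H$ contains $\{g_{a,a^{-1},1}\mid a^4=1\}$. The fixed field of this group is generated by $u$, $v=xy$ and $z$, where $v^4=u^2-u$ and $z^7=v(u+1)$. Hence it is generated by $v$ and $z$, with $z^{14}=v^2(v^4+1)$. Take $\eta^{28}=\xi^{28}+1$, $v=\xi^7$ and $z=\xi\eta^2$.

Let $n=4$. The fixed field of the Sylow $5$-subgroup is generated by $u$ and $z^5$. Let $\omega\in\FF_4\setminus\FF_2$, $w=(u+\omega)/(u+\omega^2)$ and $s=z^5/(u+\omega^2)$. Then $s^{13}=w^5(w^3+1)$. Take $\eta^{65}=\xi^{64}+\xi$, $w=\xi^{21}$ and $s=\xi^8\eta^5$.
\end{proof}

\begin{proposition}\label{small}
Let $n\in\{3,4,5\}$, and let $H\leq G$ be non-exceptional with $\Lambda\not\leq H$. Suppose that $\cX/H$ is covered by a non-singular plane curve of degree $M$. Then either $n=3$, $|H|=4$ and $M\neq28$, or $n=5$ and $[G:H]\in\{7,9\}$.
\end{proposition}

\begin{proof}
Write $\cB=\cX/H\Lambda$ and $\chi=\chi((\cX/H)/\cB)$. For $n=3,4$ the integer $m$ is prime, $|H|$ divides $(n+1)^2$, and $\cX/H\to\cB$ is the pull-back of $\cY_m\to\PP^1$. Its exponents are those of Lemma \ref{minimal}(i), multiplied by the ramification indices of $\cB\to\PP^1$.

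({\bf A}) $n=3$. Every subgroup of order $8$ or $16$ is exceptional. If $|H|=2$, then $\cB$ is elliptic and there are $16$ branch points, so $\chi=96/7$ and \eqref{crit} applies. This also excludes $H=1$.

Let $|H|=4$. Up to symmetry, $\KK(\cB)$ is $\KK(\sqrt[4]u)$ or $\KK(\sqrt u,\sqrt{u-1})$, so $\cB$ is rational. For a suitable Kummer generator we have in both cases $\ell=7$, $h=6$, $t=4$, $c_a=2$, and $g(\cX/H)=24$. Suppose $M=28$. Then $\deg\varphi\leq7\lfloor700/46\rfloor=105$, so $k\leq4$. By Proposition \ref{key}(i) some $\mu_\Gamma$ equals $1$, so $J\geq2$. Now $J(28-r)\leq6k$ forces $k=4$, $r=16$ and $J=2$. Hence all $j_\Gamma$ equal $2$, and $\deg\Psi=8$. As $\deg\varphi<kM$, there is a point $P_0\in\cC$ with $b_{P_0}>0$. Choose $\Gamma$ through $P_0$. By \eqref{root}, $\min\{v_P(\Psi),v_P(\Gamma)\}\geq\frac27v_P(\Gamma)$ for all $P$, with strict inequality at $P_0$. The sum over $P$ then exceeds $8\deg\Gamma$, against \eqref{bezout}.

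({\bf B}) $n=4$. We may assume $|H|=5$. If $\cB\to\PP^1$ has three branch points, then $g(\cB)=2$ and $\chi=2+13\cdot\frac{12}{13}=14$, so \eqref{crit} applies. Otherwise $\KK(\cB)=\KK(\sqrt[5]u)$ up to symmetry, and $\ell=13$, $h=12$, $t=5$, $c_a=8$. Then $\chi=178/13$, so $\kappa>11$ and $J\leq1$. Thus $\mu_\Gamma\equiv0,5,8\pmod{13}$ for all $\Gamma$, and $r\leq k$, against Proposition \ref{key}(i).

({\bf C}) $n=5$ and $[G:H]\notin\{7,9\}$. The character $\psi$ of Lemma \ref{minimal} has order $7$ or $9$. It generates a direct factor of the character group $C_2^2\times C_3\times C_9\times C_7$ of $G$. Hence $G/H$ has a character $\psi'\notin\langle\psi\rangle$ of prime order, and we may assume $H=\ker\psi\cap\ker\psi'$. By \eqref{chars}, characters of order $2$ or $3$ are trivial on $\Lambda$.

Let $\psi$ have order $9$. If $\psi'$ has order $7$, then $\cB=\cE$ and $\chi=12\cdot\frac{20}{21}$. If it has order $3$, then $\cB$ is an unramified triple cover of $\cE$ and $\chi=24$. If it has order $2$, then $\cB$ is a double cover of $\cE$ branched at two of the $12$ points, so $g(\cB)=2$ and $\chi=2+22\cdot\frac23$. In all three cases \eqref{crit} applies.

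Let $\psi$ have order $7$. If $\cB=\cE$, then $\chi=72/7$ and \eqref{crit} applies. Otherwise, up to symmetry, $\KK(\cB)=\KK(\sqrt[i]u)$ with $i\in\{2,3\}$. Then $\ell=7$, $h=3i$, $t=i+2$, and $T$ has $i$ points with exponent $-1$ and two with exponent $-i$. For a factor $\Gamma$ with $0\leq j_\Gamma\leq2$, the congruence in \eqref{root} gives
\begin{equation}\label{mult}
\begin{array}{c|c|c|c}
c_a&-1&-2&-3\\ \hline
\mu_\Gamma\geq&5&3&2\\
j_\Gamma/\mu_\Gamma\leq&2/5&1/3&1/2
\end{array}
\end{equation}

If $i=3$, then $\chi=10$, so $\kappa>17/2$ and $J\leq2$. By \eqref{mult} and $r>3k$ we get $\pi\leq11/5$ and $\nu>3-\frac35-1=\frac75$. Proposition \ref{key}(iii) with $\mu=2$ gives $\kappa<\frac{11}5+\frac92\cdot\frac{19}{14}<\frac{17}2$, a contradiction.

If $i=2$, then $\chi=46/7$, so $\kappa>16/3$ and $J\leq4$. Suppose $J\leq2$, and let $r^-$ be as in the proof of Theorem \ref{main}. By \eqref{mult}, $\pi\leq22/15$ and $2k<r\leq\frac{16}{15}k+\frac45r^-$, so $\nu>7/6$. Proposition \ref{key}(iii) with $\mu=3$ gives $\kappa<\frac{22}{15}+\frac{27}7<\frac{16}3$, a contradiction.

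Suppose finally $i=2$ and $J\in\{3,4\}$. By Proposition \ref{key}(ii), $r\geq(\kappa-2)k>10k/3$, that is, $\sum(\mu_\Gamma-1)\deg\Gamma<2k/3$. So the factors with $\mu_\Gamma=1$ have total degree greater than $8k/3$. They have $j_\Gamma<0$, whence $\nu>8/3$. If $\mu_\Gamma=2$, then $j_\Gamma\in\{-4,-2,3\}$. Thus $j_\Gamma\leq3(\mu_\Gamma-1)$ for all $\Gamma$, and $\pi<2$. Then $\kappa\leq\pi+1+6/\nu<21/4<16/3$, again a contradiction.
\end{proof}

For the two remaining types of curves with $n=5$ we only exclude Galois coverings.

\begin{proposition}\label{five}
For $n=5$, the curves $\cY_3$ and $\cY_7$ are not Galois covered by $\cH=\cH_{125}$.
\end{proposition}

\begin{proof}
Let $N$ be a subgroup of order $d$ of $\aut(\cH)=\mathrm{PGU}(3,125)$, a group of order $2^4\cdot3^5\cdot5^9\cdot7^2\cdot31\cdot5167$, and let $g$ be the genus of $\cH/N$. We use three known facts.

First, by the classification of the subgroups of $\mathrm{PGU}(3,q)$ in \cite{Mi,MZ}, a subgroup fixing no point and no triangle has order at most $360$ or at least $720$. The normalizer of a Singer group has order $9\cdot5167$. So, if $360<d<720$, then $N$ fixes a point of $\PP^2(\fqs)$ or permutes transitively the vertices of a self-polar triangle. The stabilizer of such a triangle is $C_{126}^2\rtimes S_3$.

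Second, the different of $\cH\to\cH/N$ has degree $\Delta=15498-d(2g-2)$. A homology in $N$ contributes $126$ to $\Delta$, an elation contributes $127$, and any other non-trivial element at most $3$. All involutions are homologies. See \cite[Sect.~2]{MZ}.

Third, let $N$ fix a rational point $O$ of $\cH$, and let $Z\cong C_5^3$ be the group of elations with centre $O$. Then $N=U\rtimes C$, where $U$ is a $5$-group centralizing $Z$, and $C$ is a group of order $c$ of maps $(\xi,\eta)\mapsto(\lambda^{126}\xi,\lambda\eta)$ in suitable coordinates with $\eta^{126}=\xi^{125}+\xi$. Write $|U\cap Z|=5^j$ and $|U|=5^{i+j}$. Then $c\mid 5^i-1$, because $C$ acts faithfully by scalars on the translations of $\eta$. By \cite[Sect.~3 and Th.~4.4]{GSX},
\begin{equation}\label{gsx}
2gc=(5^{3-j}-1)\big(5^{3-i}+1-\gcd(c,126)\big).
\end{equation}

\emph{The curve $\cY_3$.} Suppose $\cH/N\cong\cY_3$, so $g=13$. Lemma \ref{two} for $\cE$ gives $3d\geq126^2/9$. Hence $588\leq d\leq645$ and $\Delta\leq1386$, and $d\in\{588,600,620,625,630\}$. If $d=588$, then $N$ contains a Sylow $7$-subgroup $C_7^2$ of $\aut(\cH)$, and its $18$ homologies give $\Delta>1386$. So $5\mid d$, and $N$ fixes a point. If $N$ fixes a point of $\cH$, then $c\in\{24,124,1,126\}$. The last factor of \eqref{gsx} is respectively in $\{120,20,0\}$, in $\{124,24\}$, a power of $5$, or non-positive, which is incompatible with $g=13$. Otherwise $N$ fixes a point off $\cH$, so its elements of order $5$ are elations. An elation fixes no point of $\cH$ except its centre, so the orbit of such a centre has at least $6$ points. Hence $\Delta\geq24\cdot127$, a contradiction.

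\emph{The curve $\cY_7$.} Let $\omega$ be a primitive cube root of unity and $w=(u+\omega)/(u+\omega^2)$. Then $\cY=\cY_7$ has genus $12$ and equation
$$w^3=\frac{s^7-1}{s^7+1}.$$
By Castelnuovo's inequality, every function of degree at most $6$ on $\cY$ lies in $\KK(s)$. So $\aut(\cY)$ acts on the $s$-line, with kernel of order $3$, and preserves the $14$ branch points $s^{14}=1$. By Dickson's theorem \cite[Th.~A.8]{HKT} the stabilizer of these points is dihedral of order $28$, since $\mathrm{PSL}(2,125)$ is too large to act on them. Hence $\aut(\cY)\cong S_3\times D_7$ has order $84$. It is generated by the two Kummer groups, $(s,w)\mapsto(-s,1/w)$ and $(s,w)\mapsto(1/s,-w)$. Its elements of order $e>2$ have $e=3,6,7,14,21$, and they fix $14,2,6,2,0$ points respectively.

Suppose $\cH/N\cong\cY$. Lemma \ref{two} with $(\delta_1,\delta_2)=(3,7)$ and $\Delta\geq0$ give $426\leq d\leq704$. We distinguish three cases.

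({\bf A}) $N$ fixes a rational point off $\cH$. The group $Z'\cong C_{126}$ of homologies with this centre centralizes $N$. So $\cY\to\cH/NZ'\cong\PP^1$ is cyclic of degree $e=126/|N\cap Z'|$, and $e>2$. The Galois covering of lines $\theta:\cH/Z'\to\cH/NZ'$ has degree $de/126$. By the Hurwitz formula it has at most three branch points, and if it has three, then one of them has index $2$. The pull-back of $\cY$ by $\theta$ is $\cH/(N\cap Z')$, which has exponent $1$ at $126$ points and no other branch point. Choose the Kummer generator of $\cY$ accordingly. At a point with exponent $a$, over which $\theta$ has index $\rho$, we then have $\rho a\equiv1\pmod e$ if the point lies under one of the $126$ points, and $\rho a\equiv0\pmod e$ otherwise.

If $e=3$, then seven points have exponent $-1$, and all of them are branch points of $\theta$. If $e=7$, then the exponents are $a,a,a,-a,-a,-a$; this forces $a=\pm1$, and $\theta$ has three branch points of index at least $6$. Both are impossible. The $126$ points lie over totally ramified points, so $e\neq21$. If $e\in\{6,14\}$, there are two totally ramified points, with opposite exponents modulo $e/2$. One of them is then a branch point of $\theta$. So $126\leq\frac32\deg\theta$ and $d\geq756$, a contradiction.

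({\bf B}) $N$ fixes a rational point $O\in\cH$ and no rational point off $\cH$. Then $i>0$, because $Z$ fixes the tangent at $O$ pointwise and $C$ fixes a second rational point on it. Also $c\nmid126$; otherwise $Z$ would centralize $N$ and induce an automorphism of order $5$ on $\cY$. Now \eqref{gsx} and $c\mid5^i-1$ leave only $(i,j,c)=(1,2,4)$ and $(2,1,4)$. In the first case $\cY\to\cH/NZ\cong\PP^1$ has degree $5$, which is impossible.

In the second case let $N'$ be the subgroup of index $2$ in $N$. It is centralized by $Z$. So $\cY'=\cH/N'$ is a $C_5^2$-covering of the line $\cH/N'Z$, ramified only at the image of $O$. By \eqref{gsx}, the intermediate curves of degree $5$ have genus $4$. The involution $\sigma$ of $\cY'$ over $\cY$ inverts the group $C_5^2$, and acts as $\zeta\mapsto-\zeta$ on a coordinate $\zeta$ of the line with pole under $O$. By Artin--Schreier theory, $\KK(\cY')=\KK(\zeta,y_1,y_2)$ with
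$$y_l^5-y_l=a_l^5\zeta^3+b_l\zeta,\qquad a_l\neq0,\qquad\sigma(y_l)=-y_l\qquad(l=1,2).$$
Here $\zeta$ and $y_l$ have pole orders $25$ and $15$. The function $\vartheta=a_2y_1-a_1y_2$ is non-constant, and $\vartheta^5$ is a linear combination of $y_1,y_2,\zeta$. So $\vartheta$ has a single pole, of order $\delta\leq5$. Then $\vartheta^2$ and $\vartheta\zeta$ are functions on $\cY$ with a single pole $Q$, of orders $\delta$ and $(\delta+25)/2$. Hence $\delta=3$, the point $Q$ is ramified over the $s$-line, and $14$ is a non-gap at $Q$. Up to an automorphism $s(Q)=1$. The functions $1/(s-1)$ and $w^l(s^7+1)/(s-1)^7$, $l=1,2$, show that the semigroup at $Q$ contains $\langle3,19,20\rangle$. The latter has $12$ gaps, so the two semigroups coincide, and $14$ is a gap. This is a contradiction.

({\bf C}) $N$ is transitive on the vertices of a self-polar triangle. Then $N_0=N\cap C_{126}^2$ has index $3$ or $6$ in $N$, and is invariant under the corresponding permutations of the coordinates. So its $2$-part has order $1$ or $4$, and for index $6$ its $7$-part has order $1$ or $49$. Also, $N_0$ contains exactly $3(l-1)$ homologies, where $l$ is the largest integer with $C_l^2\leq N_0$. For index $3$ there is no other homology in $N$. The possibilities are
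$$\begin{array}{c|ccccc}
|N_0|&147&189&196&81&108\\ \hline
d&441&567&588&486&648\\
\text{number of homologies}&18&6&39&\geq24+27&\geq15\\
\Delta&5796&3024&2562&4806&1242
\end{array}$$
where for $d=486$ we have counted the $27$ conjugates of an involution. In the first two columns $\Delta$ exceeds the contribution of the homologies by more than $3d$. In the last three it is smaller than that contribution. This completes the proof.
\end{proof}

\section{The subcovers that are (Galois) covered by the Hermitian curve}

Collecting the previous results, we obtain the classification.

\begin{theorem}\label{classification}
Let $n$ be a prime power, $q=n^3$, and $H$ a subgroup of $G$. Consider the following conditions.
\begin{itemize}
\item[(a)] $\Lambda\leq H$, or $n\leq4$ and $H$ is exceptional.
\item[(b)] $\cX/H$ is Galois covered by $\cH_q$.
\item[(c)] $\cX/H$ is covered by $\cH_q$.
\item[(d)] $\cX/H$ is covered by a non-singular plane curve.
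\end{itemize}
Conditions {\rm(a)} and {\rm(b)} are always equivalent. They are equivalent to {\rm(c)}, except possibly when $n=5$ and $[G:H]\in\{7,9\}$. They are equivalent to {\rm(d)}, except possibly in that case and when $n=3$ and $|H|=4$. Under {\rm(a)}, the Galois covering can be defined over $\fqs$.
\end{theorem}

\begin{proof}
Proposition \ref{covered} gives (a)$\Rightarrow$(b) and the last assertion, and (b)$\Rightarrow$(c)$\Rightarrow$(d) is clear. The converse implications follow from Theorem \ref{main} for $n\geq7$. For $n\in\{3,4,5\}$ they follow from Propositions \ref{small} and \ref{five}, since $\cH_{27}$ has degree $28$.
\end{proof}

\begin{remark}
The curves of \cite[Sect.~3 and 5]{GQZ} have function fields
$$\KK\big(x^{(n+1)/d_1},\,y^{(n+1)/d_2},\,z^{(n^3+1)/(d_3e)}\big)\qquad\text{and}\qquad\KK\big(x^{(n+1)/c},\,xy,\,z^{m/d}\big),$$
where $d_1,d_2,d_3,c$ divide $n+1$ and $e,d$ divide $m$. For $n\geq7$, the first curve is covered by a Hermitian curve if and only if $d_3e\mid n+1$, and the second if and only if $d=1$.
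\end{remark}

\begin{remark}
If $n\geq7$ and $n\equiv3,5\pmod7$, then $7\mid m$. The curve
$$\cY_7:\quad s^7=u(u-1)\Big(\frac{u^{n-1}-1}{u-1}\Big)^{n+1}$$
is then $\fqs$-maximal of genus $3(n-1)<3q^{1/3}$, and it is covered by no Hermitian curve and no Fermat curve.
\end{remark}

\end{document}
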